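\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dhom}{d_{\mathrm{hom}}}

\begin{document}

\title[Asymmetry and the Jung constant]{Minkowski asymmetry and the Jung
constant: optimal stability and bounds without completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenberg and Gonz\'alez Merino showed that a complete body in a Minkowski
space with Jung constant $j$ has asymmetry at most $j/(1-j)$, and they
identified the extremal bodies. We strengthen their theorem to a linear
stability estimate with constant one in every space. In Euclidean $n$-space we
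determine, up to an absolute factor and for all $2\le k\le n$, how far a
constant width body of large asymmetry can be from the completions of regular
$k$-simplices. We also extend the bound to bodies that are not complete, and
we find the least Euclidean diameter-width ratio for every dimension and every
asymmetry.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M^n=(\R^n,\|\cdot\|)$, $n\ge2$, be a Minkowski space. A bounded set is
\emph{complete} if it is inclusion maximal among the sets of its diameter.
Every bounded set $A$ lies in a complete set $A^*$ of the same diameter,
called a \emph{completion} of $A$. Bodies of constant width are complete, and
in the Euclidean space $\E^n$ the converse holds as well.

The \emph{Minkowski asymmetry} $s(K)$ of a convex body $K$ is the least $s$
such that a translate of $sK$ contains $-K$. It lies in $[1,n]$ and equals $n$
for $n$-simplices. Jin and Guo \cite{JG1,JG2} proved that bodies of constant
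width in $\E^n$ satisfy
\begin{equation}\label{eq:JG}
 s(K)\le s_n:=\frac{j_n}{1-j_n},\qquad\text{where }\
 j_n:=\sqrt{\frac{n}{2(n+1)}},
\end{equation}
and that the completions of regular $n$-simplices are the only extremal
bodies.

Brandenberg and Gonz\'alez Merino \cite[Theorem 1.1]{BGM} extended this to all
Minkowski spaces. Let $j(K):=R(K)/D(K)$ be the ratio of circumradius and
diameter, and let the \emph{Jung constant} $j(\M^n)$ be its maximum. They
showed that
\begin{equation}\label{eq:BGM}
 s(K)\le s(\M^n):=\frac{j(\M^n)}{1-j(\M^n)}\qquad\text{for all complete }K,
\end{equation}
with equality exactly for the completions of simplices $S$ with
$j(S)=j(\M^n)$. (We allow a simplex to be degenerate, that is, to be the
convex hull of any $n+1$ points.)

Our first aim is to describe the bodies that come close to equality. Stability
of the inequality $s(K)\le n$ has been studied in depth, see \cite{Sch,BGG},
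but it gives no information on \eqref{eq:BGM} unless $s(\M^n)$ is close to
$n$. Stability estimates for planar sets of constant width go back to Groemer
\cite{Gro}. Closest to our question are the robust Jung theorem of Filmus,
Moran and Nesterova \cite[Theorem 5]{FMN} and the local Lipschitz continuity of
the completion mapping due to Moreno and Schneider \cite{MS}. The former finds
a regular $n$-simplex near an almost Jung extremal set in $\E^n$, with a
linear error whose constant depends on $n$. Almost regular simplices in
extremal subsets of Hilbert space were found in \cite{NN}.

Let $\dhom(K,L)$ be the least $\gamma$ such that some positive homothet of $L$
contains $K$ and is contained in a translate of $\gamma K$. By Helly's theorem
every body contains a simplex of the same circumradius, so the following
theorem applies to every complete body.

\begin{thm}\label{th:general}
Let $K$ be complete in $\M^n$ and let $S\subset K$ be any simplex with
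$R(S)=R(K)$. Then $j(S)\ge j(K)$, and $S$ has a completion $S^*$ such that
\[
 s(K)\le s(\M^n)-\bigl(\dhom(K,S^*)-1\bigr).
\]
Conversely, for every $\M^n$ and every $\sigma\in[1,s(\M^n)]$ there are such
$K$ and $S$ with $s(K)=\sigma$ and $\dhom(K,S^*)\ge s(\M^n)/\sigma$ for all
completions $S^*$.
\end{thm}

Thus the linear order is optimal whenever $s(\M^n)>1$, and the case $\sigma=1$
shows that the constant one cannot be improved. The simplex $S$ is almost Jung
extremal when $K$ is almost extremal. If one asks for an exactly extremal
simplex, no estimate holds uniformly over all spaces
(Example~\ref{ex:product}), but a linear one holds for each polytopal norm
(Corollary~\ref{cor:poly}).

In Euclidean space we solve the latter problem in the whole range of
asymmetries. For $K\subset\E^n$ of constant width $1$, let $\delta_k(K)$ be
the least Hausdorff distance from $K$ to a completion, in $\E^n$, of a regular
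$k$-simplex with unit edges. Note that $1=s_1<s_2<\dots<1+\sqrt2$.

\begin{thm}\label{th:euclid}
Let $2\le k\le n$. Every $K\subset\E^n$ of constant width $1$ satisfies
\[
 s(K)\le\bigl(1-\delta_k(K)\bigr)s_n+\delta_k(K)\,s_{k-1}.
\]
Conversely, there is an absolute constant $c>0$ such that for all
$2\le k\le n$ and $t\in(0,1]$ some $K\subset\E^n$ of constant width $1$ has
$s(K)\ge(1-t)s_n+ts_{k-1}$ and $\delta_k(K)\ge ct$.
\end{thm}

For instance, if $s(K)=s_n-\varepsilon$, then $K$ lies within
$\binom{n+1}{2}\varepsilon$ of an extremal body of \eqref{eq:JG}, and the
order $\min\{1,n^2\varepsilon\}$ is exact. For $k\le n/2$ the exact order is
$\min\{1,k\varepsilon\}$, whatever the dimension. We do not determine the best
absolute constants.

\bigskip

We fix some notation before stating the remaining results. A \emph{body} is a
compact convex set with interior points. The unit ball of $\M^n$ is $\B$, the
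Euclidean norm and ball are $|\cdot|$ and $\B_2$, and $e^i$ are the standard
unit vectors. We write $r(K)$ for the inradius, $w(K)$ for the minimal width,
$h_K$ for the support function and $d_H$ for the Hausdorff distance. Finally,
put
\[
 f_K(y):=\max_{x\in K}\|x-y\|,\qquad \tau(K):=\inf_{y\notin K}f_K(y).
\]
We will see that $w(K)\le\tau(K)\le D(K)$, and that $\tau(K)=D(K)$ if and only
if $K$ is complete. Hence \eqref{eq:BGM} is the case $\rho=1$ of the next
theorem.

\begin{thm}\label{th:incomplete}
Let $K$ be any body in $\M^n$, $j=j(\M^n)$ and $\rho=D(K)/\tau(K)$. If
$j\rho<1$, then
\[
 s(K)\le\frac{j\rho}{1-j\rho}.
\]
\begin{enumerate}[a)]
\item In every strictly convex space there is $\rho_0>1$ such that equality is
attained for each $\rho\in[1,\rho_0]$.
\item If a Hadamard matrix of order $n+1$ exists, then equality is attained,
in a suitable $n$-dimensional space, for all $j\ge1/2$ and $\rho\ge1$ with
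$j\rho\le n/(n+1)$, that is, whenever the bound does not exceed $n$.
\end{enumerate}
\end{thm}

If the defect is measured by $D/w$ instead, a further regime appears. Recall
Steinhagen's inequality \cite{St}: in $\E^n$ one has $w(K)\le\sigma_nr(K)$,
where $\sigma_n=2\sqrt n$ for odd $n$ and $\sigma_n=2(n+1)/\sqrt{n+2}$ for
even $n$.

\begin{thm}\label{th:width}
For all $n\ge2$ and $s\in[1,n]$,
\[
 \min\left\{\frac{D(K)}{w(K)}:K\subset\E^n,\ s(K)=s\right\}
 =\max\left\{1,\ \frac{s}{j_n(s+1)},\ \frac{s}{j_n\sigma_n}\right\}.
\]
\end{thm}

The inequalities in the last two theorems are elementary and close to those of
Brandenberg and K\"onig \cite{BK2}; see \cite{BGr} for related bounds on the
width-circumradius ratio. The point is that they are attained.

\section{Complete bodies and nearby completions}

For complete bodies the conclusions of our first lemma are known from
\cite{BGM}.

\begin{lem}\label{lem:basic}
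Every body $K$ satisfies $w(K)\le\tau(K)\le D(K)$, $s(K)\le R(K)/r(K)$ and
\begin{equation}\label{eq:basic}
 \frac{R(K)}{D(K)}\le\frac{s(K)}{s(K)+1}\le\frac{R(K)}{\tau(K)}.
\end{equation}
It is complete if and only if $\tau(K)=D(K)$. In that case $r(K)+R(K)=D(K)$
and $s(K)=R(K)/r(K)$.
\end{lem}

\begin{proof}
We omit the argument $K$. Separating a point $y\notin K$ from $K$ shows
$f_K(y)>w$, while $f_K\le D$ on the boundary of $K$. Hence $w\le\tau\le D$.
Clearly $\tau=D$ if $K$ is complete. Otherwise $f_K(y)\le D$ for some
$y\notin K$. Since $f_K$ is convex and less than $D$ in the interior of $K$,
moving $y$ slightly towards an interior point shows $\tau<D$.

Up to translations we have $-K\subset R\B\subset(R/r)K$ and
$(1+1/s)K\subset K-K\subset D\B$. This gives $s\le R/r$ and the left
inequality in \eqref{eq:basic}. For the right one we may assume $\tau>R$ and
$K\subset R\B$. If $\|y\|<\tau-R$, then $f_K(y)<\tau$ and so $y\in K$. Hence
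$r\ge\tau-R$ and $s\le R/r\le R/(\tau-R)$. If $\tau=D$, the left inequality in
\eqref{eq:basic} forces equality here.
\end{proof}

The second part of the next lemma is a form of the Lipschitz property found in
\cite{MS}. We prove it with the constants we need.

\begin{lem}\label{lem:completion}
Let $K$ be complete with $D(K)=1$ and circumcenter $0$, and write $R,r,s$ for
$R(K),r(K),s(K)$. Let $A$ be a compact set of diameter $d$.
\begin{enumerate}[a)]
\item If $0<\theta\le d$ and $A-\theta K\subset d\B$, then $A$ has a
completion with
\[
 \theta K\subset A^*\subset\frac{d-\theta R}{r}K .
\]
\item If $d=1$ and $A\subset K+\delta\B$ with $0\le\delta<r$, then $A$ has a
completion with $d_H(K,A^*)\le s^2\delta$. In $\E^n$ this improves to
$d_H(K,A^*)\le s\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
a) The set $A\cup\theta K$ has diameter $d$. Let $A^*$ be one of its
completions. For $y\in A^*$ we have $f_K(y/\theta)\le d/\theta$. With
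$\mu:=\theta r/(d-\theta R)\in(0,1]$, convexity and $f_K(0)=R$ give
\[
 f_K(\mu y/\theta)\le\mu d/\theta+(1-\mu)R=R+r=1 .
\]
As $K$ is complete, $\mu y/\theta\in K$.

b) Put $\theta:=1-\delta/r$. For $a\in A$ and $x\in K$ we have
$\|a-\theta x\|\le\delta+\theta+(1-\theta)R=1$. Part a) yields
$(1-\delta/r)K\subset A^*\subset(1+\delta R/r^2)K$, and the first claim
follows from $K\subset R\B$. The left inclusion also gives
$h_{A^*}(u)\ge h_K(u)-s\delta$ for unit functionals $u$. In $\E^n$ both bodies
satisfy $h(u)+h(-u)=1$, so that also $h_{A^*}(u)\le h_K(u)+s\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:general}]
Normalize $K$ as in Lemma~\ref{lem:completion} and put $d:=D(S)$. Then
$R<d\le1$, and in particular $j(S)\ge j(K)$. Let $\theta:=(d-R)/r\in(0,1]$, so
that $d=\theta+(1-\theta)R\ge\theta$. For $a\in S$ and $x\in K$,
\[
 \|a-\theta x\|\le\theta\|a-x\|+(1-\theta)\|a\|\le d .
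\]
Lemma~\ref{lem:completion} a) provides a completion with
\[
 \dhom(K,S^*)\le\frac{d-\theta R}{\theta r}=\frac{1}{1-j(S)}-s(K)
 \le1+s(\M^n)-s(K).
\]

For the converse take a simplex $S$ with $j(S)=j(\M^n)$, $R(S)=1$ and
$S\subset\B$. As $D(S)=1+1/s(\M^n)$, the set $S\cup\sigma^{-1}\B$ has diameter
$1+1/\sigma$. Let $K$ be one of its completions. Since $r(K)+R(K)=D(K)$, we
get $R(K)=1$ and $r(K)=1/\sigma$, so $s(K)=\sigma$. Every completion $S^*$ has
$j(S^*)=j(\M^n)$ and hence $R(S^*)/r(S^*)=s(\M^n)$. It remains to note that
$R(S^*)/r(S^*)\le\dhom(K,S^*)R(K)/r(K)$.
\end{proof}

\begin{cor}\label{cor:poly}
If $\B$ is a polytope, there is $C=C(\M^n)$ with the following property. For
every complete $K$ of diameter $1$ there is a complete $L$ of diameter $1$
with $s(L)=s(\M^n)$ and $d_H(K,L)\le C(s(\M^n)-s(K))$.
\end{cor}

\begin{proof}
We may assume that $\varepsilon:=s(\M^n)-s(K)$ is small. The tuples
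$x=(x_0,\dots,x_n)$ with $x_0=0$ and diameter at most $1$ form a polytope
$\Pi$. By linear programming duality their circumradius $R(x)$ is the maximum
of finitely many linear functions $\ell$. Its maximum on $\Pi$ is
$j:=j(\M^n)$. Let $g$ be the least positive value of $j-\ell(v)$ over these
$\ell$ and the vertices $v$ of $\Pi$.

After a translation $K$ contains a tuple $x\in\Pi$ with
$\ell(x)=R(K)\ge j-\varepsilon$ for some $\ell$. Write $x$ as a convex
combination of vertices. Those with $\ell(v)<j$ have total weight at most
$\varepsilon/g$. Discarding them and renormalizing gives $x'\in\Pi$ with
$R(x')=j$ and $\|x_i'-x_i\|\le2\varepsilon/g$ for all $i$. Necessarily $x'$
has diameter $1$, and Lemma~\ref{lem:completion} b) finishes the proof.
\end{proof}

\begin{example}\label{ex:product}
Let $\varepsilon>0$ be small. Deforming the disc into a regular hexagon, we
find a plane $\M^2$ with unit ball $\B$ and $s(\M^2)=s_2+\varepsilon$. In the
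space with unit ball $\B_2\times\B\subset\R^4$, the complete bodies of
diameter $1$ are the products $L_1\times L_2$ of complete bodies of diameter
$1$. Their asymmetry is $\max\{s(L_1),s(L_2)\}$, so the extremal ones have
$R(L_2)>1/\sqrt3$. The product of a Reuleaux triangle with $\frac12\B$ misses
the maximal asymmetry only by $\varepsilon$. Its Hausdorff distance from every
extremal body of diameter $1$ nevertheless exceeds $1/\sqrt3-1/2$.
\end{example}

\section{Constant width and regular simplices}

Throughout this section the space is $\E^n$ and $N:=n+1$. We use the function
$\varphi(s):=s^2/(s+1)^2$. On $[1,1+\sqrt2]$ it is concave, with
$\frac1{10}\le\varphi'\le\frac14$. Moreover $R(K)^2=\varphi(s(K))$ for $K$ of
constant width $1$, and
\[
 1-2\varphi(s_m)=1-2j_m^2=\frac1{m+1}.
\]

We begin with a selection lemma. Minimizing a quadratic form over probability
vectors is the device of Motzkin and Straus \cite{MoSt}. Here it is combined
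with an exchange argument that controls whole row sums.

\begin{lem}\label{lem:select}
Let $A=(a_{il})$ be a symmetric matrix with nonnegative entries and zero
diagonal. Suppose that $|\lambda|^2+\lambda^TA\lambda<1/k$ for some
probability vector $\lambda$. Then there is a set $J$ of $k+1$ indices with
$\sum_{l\in J}a_{il}<1$ for all $i\in J$.
\end{lem}

\begin{proof}
Let $\mu$ minimize the form over all probability vectors, with value $q<1/k$
and support $I$. The Lagrange conditions give $\mu_i+(A\mu)_i=q$ for $i\in I$.
Thus $\mu_i<1/k$, and $I$ has more than $k$ elements. Among its subsets of
size $k+1$ choose $J$ with $\sum_{i,l\in J}a_{il}$ minimal.

Fix $i\in J$ and put $J':=J\setminus\{i\}$, $g(m):=\sum_{l\in J'}a_{ml}$ and
$\mu':=\sum_{l\in J'}\mu_l<1$. By minimality, $g(i)\le g(m)$ for all
$m\in I\setminus J'$. Therefore
\[
 (1-\mu')g(i)\le\sum_m\mu_mg(m)=\sum_{l\in J'}(A\mu)_l=kq-\mu'<1-\mu'.
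 \qedhere
\]
\end{proof}

\begin{lem}\label{lem:round}
Let $x_0,\dots,x_k\in\E^n$ have mutual distances at most $1$, and suppose that
$\sum_{l\ne i}(1-|x_i-x_l|^2)\le\eta\le1/2$ for each $i$. Then there is a
regular $k$-simplex with unit edges whose vertices $p_i$ satisfy
$|p_i-x_i|\le\eta/(1+\sqrt2)$.
\end{lem}

\begin{proof}
Let $E$ be the matrix with zero diagonal and off-diagonal entries
$1-|x_i-x_l|^2$. Its operator norm is at most its largest row sum, hence at
most $\eta$. On $H:=\{z\in\R^{k+1}:\sum z_i=0\}$ define
$Lz:=\sqrt2\sum z_ix_i$. Then
\[
 |Lz|^2=-\sum_{i,l}z_iz_l|x_i-x_l|^2=|z|^2+z^TEz .
\]
So the singular values of $L$ lie in $[\sqrt{1-\eta},\sqrt{1+\eta}]$. The
polar decomposition gives a linear isometry $U:H\to\E^n$ with
$\|L-U\|\le1-\sqrt{1-\eta}$.

Let $v_i$ be the orthogonal projection of $e^i/\sqrt2$ onto $H$, and let
$\bar x$ be the centroid of the $x_i$. Then $x_i=\bar x+Lv_i$. The points
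$p_i:=\bar x+Uv_i$ have mutual distances $1$, and
\[
 |p_i-x_i|\le\frac{1-\sqrt{1-\eta}}{\sqrt2}
 =\frac{\eta}{\sqrt2+\sqrt{2-2\eta}}\le\frac{\eta}{1+\sqrt2}.\qedhere
\]
\end{proof}

The examples for large $k$ are completions of simplices whose unit edges form
a Tur\'an graph. The completion has to be chosen so that it contains no new
almost regular simplex.

\begin{lem}\label{lem:turan}
There are absolute constants $k_0$ and $c>0$ such that the second assertion of
Theorem~\ref{th:euclid} holds for $k_0\le k\le n$.
\end{lem}

\begin{proof}
Let $k\ge50$ and $\eta:=t/5$.

\emph{The body.} Split $\{1,\dots,N\}$ into $k$ nonempty classes of sizes
$n_1,\dots,n_k\le2N/k$, and let $\pi(i)$ be the class of $i$. Put
\[
 x_i:=\Bigl(\sqrt{(1-\eta)/2}\;e^i,\ \sqrt{\eta/2}\;e^{\pi(i)}\Bigr)
 \in\R^N\times\R^k .
\]
The squared distance of two of these points is $1-\eta$ within a class and $1$
otherwise. All $x_i$ have the same norm, and their convex combination with
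weights proportional to $1/(1-\eta+\eta n_{\pi(i)})$ has the same scalar
product with each of them. This combination is therefore the circumcenter of
$S:=\conv\{x_1,\dots,x_N\}$. Identify the affine hull of $S$ with $\E^n$, with
the circumcenter as origin. Then $|x_i|=R:=R(S)$ for all $i$. Since $S$
contains a regular $(k-1)$-simplex with unit edges,
\[
 0.7\le j_{k-1}\le R<1/\sqrt2,\qquad
 \langle x_i,x_l\rangle\le\eta/2\le0.1\quad(i\ne l).
\]
Let $Z:=\{z:|z|\le\frac12,\ |z-x_i|\le1\text{ for all }i\}$. The set $S\cup Z$
has diameter $1$. Let $K$ be one of its completions. We have
\[
 2R^2\ge\frac1{N^2}\sum_{i,l}|x_i-x_l|^2
 =1-\frac1N-\frac{\eta}{N^2}\sum_{m=1}^kn_m(n_m-1)
 \ge2j_n^2-2\eta\Bigl(\frac1k-\frac1N\Bigr).
\]
Hence
$\varphi(s_n)-\varphi(s(K))\le2\eta\,(\varphi(s_n)-\varphi(s_{k-1}))$, and the
bounds on $\varphi'$ give $s_n-s(K)\le t(s_n-s_{k-1})$.

\emph{Its shape near the circumsphere.} We claim that all $y\in K$ satisfy
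\begin{align}
 \langle y-x_i,x_i\rangle&\le-\tfrac1{30}|y-x_i|\quad\text{for all }i,
 \label{eq:cone}\\
 \min_i|y-x_i|^2&\le4(R^2-|y|^2)\quad\text{if }|y|>\tfrac12 .
 \label{eq:near}
\end{align}
The point $z_0:=x_i-x_i/R$ has $|z_0|\le0.3$ and, for $l\ne i$,
$|z_0-x_l|^2\le0.09+0.5+0.1<0.9^2$. If $|g|\le1/30$, the unit vector
$v:=(x_i+g)/|x_i+g|$ lies within $2|g|/R<0.1$ of $x_i/R$. Thus $x_i-v\in Z$,
so $K\subset x_i-v+\B_2$ and $\langle y-x_i,x_i+g\rangle\le0$. Maximizing over
$g$ proves \eqref{eq:cone}.

Now let $a:=|y|>1/2$. As $0$ is interior to $Z$, we have $a<1$. The point
$z:=y-y/a$ has distance $1$ from $y$, so it is not interior to $Z$. Since
$|z|<1/2$, it follows that $|z-x_i|\ge1$ for some $i$. From $(1-a)y+az=0$ we
obtain
\[
 (1-a)|y-x_i|^2+a|z-x_i|^2=R^2+a(1-a),
\]
and so $(1-a)|y-x_i|^2\le R^2-a^2$. Hence $a\le R<3/4$. This proves
\eqref{eq:near} and also $K\subset R\B_2$.

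\emph{Its distance from regular simplices.} Let $\delta:=\delta_k(K)$. There
are points $p_0,\dots,p_k\in K+\delta\B_2$ with mutual distances $1$. Their
centroid $p$ satisfies $|p_i-p|=j_k$ and
\[
 |p|^2+j_k^2=\frac1{k+1}\sum_i|p_i|^2\le(R+\delta)^2 .
\]
As $k\to\infty$ and $\delta\to0$, it follows that $|p|\to0$ and
$|p_i|\to1/\sqrt2$, uniformly in all other parameters. By \eqref{eq:near}
there are thus absolute constants $k_0\ge50$ and $\delta_0>0$ with the
following property. If $k\ge k_0$ and $\delta\le\delta_0$, then $|p|\le1/300$
and there are vertices $q_i$ of $S$ with $\xi_i:=|p_i-q_i|\le1/300$. If
$\delta>\delta_0$ we are done, so assume $\delta\le\delta_0$.

The centroid $q$ of the $q_i$ has $|q|\le2/300$, and \eqref{eq:cone} gives
$\langle p_i-q_i,q_i\rangle\le\delta-\xi_i/30$. Expanding the square, we get
\begin{equation}\label{eq:growth}
 |p_i-q|^2\le|q_i-q|^2+2\delta-\frac{\xi_i}{15}+2|q|\xi_i+\xi_i^2
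 \le|q_i-q|^2+2\delta-\frac{\xi_i}{20}.
\end{equation}
Let $V$ be the mean of the $|q_i-q|^2$ and $\xi$ the mean of the $\xi_i$. Then
\begin{equation}\label{eq:variance}
 |q_i-q|^2+V=\frac1{k+1}\sum_l|q_i-q_l|^2\le2j_k^2 ,
\end{equation}
and in particular $V\le j_k^2$. Averaging \eqref{eq:growth} gives
$j_k^2\le V+2\delta-\xi/20$. Therefore $V\ge j_k^2-2\delta$ and
$|p-q|\le\xi\le40\delta$. The first bound and \eqref{eq:variance} yield
$|q_i-q|^2\le j_k^2+2\delta$, and the second yields
$|p_i-q|^2\ge j_k^2-60\delta$. Inserting both into \eqref{eq:growth}, we find
$\xi_i\le1280\,\delta$ for every $i$.

Two of the $k+1$ points $q_i$ belong to the same class, so their distance is
at most $\sqrt{1-\eta}\le1-\eta/2$. Hence $t/10=\eta/2\le2560\,\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euclid}]
Define $t\ge0$ by $s(K)=(1-t)s_n+ts_{k-1}$. We must show $\delta_k(K)\le t$.
Every body of constant width $1$ with circumcenter $0$ lies between
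$(1-j_n)\B_2$ and $j_n\B_2$. Hence $\delta_k(K)\le2j_n-1<1/2$, and we may
assume $t<1/2$. Fix $\eta\in(t,1/2)$.

Let $0$ be the circumcenter of $K$ and $R:=R(K)$. There are points
$x_1,\dots,x_N\in K$ of norm $R$, not necessarily distinct, and a probability
vector $\lambda$ with $\sum\lambda_ix_i=0$. Let $E$ be the matrix with zero
diagonal and off-diagonal entries $1-|x_i-x_l|^2\ge0$. Since
$2R^2=\sum_{i,l}\lambda_i\lambda_l|x_i-x_l|^2$ and $\varphi$ is concave,
\[
 \Bigl(|\lambda|^2-\frac1N\Bigr)+\lambda^TE\lambda=1-2R^2-\frac1N
 \le t\Bigl(\frac1k-\frac1N\Bigr).
\]
Both terms on the left are nonnegative, so
\[
 |\lambda|^2+\frac1\eta\,\lambda^TE\lambda
 \le\frac1N+\frac t\eta\Bigl(\frac1k-\frac1N\Bigr)<\frac1k .
\]
Lemma~\ref{lem:select}, applied to $E/\eta$, selects $k+1$ of the points to
which Lemma~\ref{lem:round} applies. Thus $K+\delta\B_2$ contains a regular
$k$-simplex with unit edges, where $\delta:=\eta/(1+\sqrt2)<1/4<r(K)$. By
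Lemma~\ref{lem:completion} b), $\delta_k(K)\le s(K)\delta\le\eta$. Letting
$\eta\to t$ proves the first assertion.

By Lemma~\ref{lem:turan} it remains to prove the converse for $k<k_0$. Put
$\eta:=t(s_n-s_{k-1})/3<1/2$ and $K:=(1-\eta)T^*+\frac\eta2\B_2$, where $T^*$
is a completion of a regular $n$-simplex with unit edges. Then
\[
 s_n-s(K)=\frac{\eta\,(j_n-1/2)}{(1-j_n)(1-R(K))}\le3\eta,
\]
as required. With $\delta:=\delta_k(K)$, there are points $p_1,p_2,p_3$ at
mutual distances $1$ and $z_i\in(1-\eta)T^*$ with
$|z_i-p_i|\le\eta/2+\delta$. If $p$ is the centroid of the $p_i$, then
\[
 3(1-\eta)\ge\sum_{i<l}\langle z_i-z_l,p_i-p_l\rangle
 =3+3\sum_i\langle z_i-p_i,p_i-p\rangle
 \ge3-3\sqrt3\Bigl(\frac\eta2+\delta\Bigr).
\]
So $\delta\ge(1/\sqrt3-1/2)\eta$. Finally,
$\eta\ge\frac t3\min_{2\le m<k_0}(s_m-s_{m-1})$.
\end{proof}

\section{Asymmetry, Jung constant, and incomplete bodies}

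We will use the following observation. Suppose that $\sum\lambda_iu_i=0$ for a
probability vector $\lambda$ and functionals $u_i$, and let $a,b>0$. Then
\begin{equation}\label{eq:lower}
 h_K(u_i)\ge b\ \text{ and }\ h_K(-u_i)\le a\ \text{ for all }i
 \quad\Longrightarrow\quad s(K)\ge b/a .
\end{equation}
Indeed, evaluate the support functions of both sides of $-K\subset z+s(K)K$ at
$-u_i$ and average.

\begin{proof}[Proof of Theorem \ref{th:incomplete}]
By \eqref{eq:basic}, every body satisfies
\begin{equation}\label{eq:jrho}
 \frac{s(K)}{s(K)+1}\le j(\M^n)\,\frac{D(K)}{\tau(K)},
\end{equation}
which is the claimed inequality.

a) Take a set of diameter $1$, circumradius $j$ and circumcenter $0$. By the
optimality condition for circumballs \cite[Theorem 2.3]{BK1}, it contains
finitely many points $x_i$ for which there are unit functionals $u_i$ with
$u_i(x_i)=\|x_i\|=j$ and $0\in\conv\{u_i\}$. These points still have
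circumradius $j$, and hence diameter $1$.

Clearly $u_i(x_i-x_l)\le1$. Equality would force $x_i-x_l=x_i/j$ by strict
convexity, and thus $j=\|x_l\|=1-j$. But $j>1/2$, since otherwise the
circumcenter of an equilateral triangle would be the midpoint of all three
sides. Hence $a_0:=\max_{i,l}(-u_i(x_l))$ satisfies $0<a_0<1-j$.

For $a\in[a_0,1-j]$ let $P:=\{x:u_i(x)\ge-a\text{ for all }i\}$. Let $K$ be a
maximal subset of $P$ of diameter $1$ that contains $a\B$ and all $x_i$. It is
a body. A point $y\notin K$ has $f_K(y)>1$ if $y\in P$, and $f_K(y)>j+a$ if
$y\notin P$. So $\tau(K)\ge j+a$, while $s(K)\ge j/a$ by \eqref{eq:lower}.
This forces equality in \eqref{eq:jrho}, with $\rho=1/(j+a)$.

b) Put $\sigma:=j\rho/(1-j\rho)\in[1,n]$, so that $1+1/\sigma=1/(j\rho)$. A
normalized Hadamard matrix provides $x_0,\dots,x_n\in\{\pm1\}^n$ with
$\sum x_i=0$ and $\langle x_i,x_l\rangle=-1$ for $i\ne l$. With $u_i:=x_i/n$
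and $Q:=[-1,1]^n$ define
\[
 K:=\{x\in Q:\langle u_i,x\rangle\ge-1/\sigma\text{ for all }i\},\qquad
 \B:=\conv\bigl(Q\cup j(K-K)\bigr).
\]
The body $K$ contains all $x_i$, so $s(K)\ge\sigma$ by \eqref{eq:lower}. Since
$Q\subset\B\subset2jQ$ and the cube has Jung constant $1/2$, the space with
unit ball $\B$ has $j(\M^n)\le j$. Moreover $D(K)\le1/j$ and
$h_\B(u_i)\le\max\{1,j(1+1/\sigma)\}=1$.

Let $y\notin K$. If $\langle u_i,y\rangle<-1/\sigma$ for some $i$, then
$\|x_i-y\|>1/(j\rho)$. Otherwise some coordinate of $y$ exceeds $1$ in
absolute value, and some $x_i$ has the opposite sign there. Then
$\|x_i-y\|>1/j\ge1/(j\rho)$. Hence $D(K)/\tau(K)\le\rho$. Now \eqref{eq:jrho}
forces $s(K)=\sigma$, $j(\M^n)=j$ and $D(K)/\tau(K)=\rho$.
\end{proof}

The extremal bodies for Theorem~\ref{th:width} are projections of truncated
positive parts of a ball. Splitting vectors into positive and negative parts
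is also the basis of the construction of constant width bodies in
\cite{ABNPR}.

Let $N:=n+1$, identify $\E^n$ with $\{z\in\R^N:\sum z_i=0\}$, and let $P$ be
the orthogonal projection onto this hyperplane. The regular simplex
$T:=P\conv\{e^1,\dots,e^N\}$ has diameter $\sqrt2$ and circumradius
$R:=\sqrt{n/N}$.

\begin{lem}\label{lem:width}
Let $1\le\kappa\le\sqrt n$, $r:=\kappa R/n$ and
\[
 K_\kappa:=P\{y\in\R^N:y\ge0,\ |y|\le1,\ \|y\|_1\le\kappa\}.
\]
Then $T\subset K_\kappa\subset\kappa T$, $D(K_\kappa)=\sqrt2$ and
$w(K_\kappa)\ge\omega:=\min\{R+r,\sigma_nr\}$.
\end{lem}

\begin{proof}
The inclusions are immediate, and nonnegative vectors in the unit ball have
distance at most $\sqrt2$. It remains to show
$\omega\B_2\subset K_\kappa-K_\kappa$.

Put $g(y):=\max\{|y|,\|y\|_1/\kappa\}$, and let $y_\pm$ denote the positive
and negative parts of $y$. Adding a suitable multiple of $(1,\dots,1)$, we can
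write any $z\in\E^n$ as $Py$ with $g(y_+)=g(y_-)$. If this value is at most
$1$, then $z\in K_\kappa-K_\kappa$. By homogeneity it suffices to prove that
$g(y_+)=g(y_-)=1$ implies $|Py|\ge\omega$.

In this case $a:=\|y_+\|_1$ and $b:=\|y_-\|_1$ lie in $[1,\kappa]$, and
\[
 |Py|^2=|y_+|^2+|y_-|^2-(a-b)^2/N .
\]
If $a=b=\kappa$ and $y$ has $m$ positive coordinates, then
\[
 |Py|^2\ge\frac{\kappa^2}{m}+\frac{\kappa^2}{N-m}
 \ge\frac{\kappa^2N}{\lfloor N/2\rfloor\lceil N/2\rceil}=\sigma_n^2r^2 .
\]
Otherwise we may assume $a<\kappa$, so that $|y_+|=1$. Either $|y_-|=1$, or
$b=\kappa$ and $y_-$ has at most $n$ nonzero coordinates. In both cases
$|y_-|^2\ge\kappa^2/n$, and therefore
\[
 |Py|^2\ge1+\frac{\kappa^2}{n}-\frac{(\kappa-1)^2}{N}=(R+r)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:width}]
Let $F(s)$ be the right hand side. It equals $1$ on $[1,s_n]$ and is strictly
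increasing on $[s_n,n]$. The bound $D(K)/w(K)\ge F(s(K))$ follows from
\eqref{eq:jrho}, from $w\le\tau\le D$, and from
\[
 s(K)w(K)\le\sigma_ns(K)r(K)\le\sigma_nR(K)\le\sigma_nj_nD(K).
\]

For $s\le s_n$ the value $1$ is attained by Minkowski combinations of a ball
and a completion $T^*$ of $T$. Let $s>s_n$ and $\kappa:=n/s$. It suffices to
find $K$ with
\begin{equation}\label{eq:goal}
 T\subset K\subset\kappa T,\qquad D(K)=\sqrt2,\qquad
 w(K)\ge\min\{R+R/s,\ \sigma_nR/s\}.
\end{equation}
Indeed, the inclusions and $s(T)=n$ give $s(K)\ge s$, and the other two
conditions give $D(K)/w(K)\le F(s)$. By the lower bound, both are equalities.

For $s\ge\sqrt n$ take $K=K_\kappa$. For the remaining values note that, as
$\sigma_n\ge\sqrt n+1$, the body $K_{\sqrt n}$ satisfies
\[
 T\subset K\subset\kappa T,\qquad D(K)=\sqrt2,\qquad w(K)\ge R+\kappa R/n
\]
with $\kappa=\sqrt n$. So does $T^*$ with $\kappa=n/s_n$, because its support
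function is at most $\sqrt2-R=R/s_n$ at the outer unit facet normals of $T$.
These conditions are preserved under Minkowski convex combinations, with
$\kappa$ combined accordingly. This gives \eqref{eq:goal} for
$s_n<s<\sqrt n$.
\end{proof}

Finally, for bodies of constant width the last regime of
Theorem~\ref{th:width} can improve considerably on \eqref{eq:BGM}.

\begin{cor}
If $\M^n$ has Banach-Mazur distance $d$ from $\E^n$, then every body $K$ of
constant width in $\M^n$ satisfies $s(K)\le j_n\sigma_nd<\sqrt{2n}\,d$. In
particular, there are spaces with $s(\M^n)=n$ in which all bodies of constant
width have asymmetry less than $2\sqrt n$.
\end{cor}

\begin{proof}
As $K-K=D(K)\B$, a linear image of $K$ has Euclidean diameter-width ratio $d$,
and Theorem~\ref{th:width} applies. For the second claim take
$\B:=\sqrt2\,\B_2\cap N(T\cap(-T))$. This body contains $(NR/n)\B_2$, so
$d\le\sqrt{2n/N}<\sqrt2$. It also contains $T-T$ and lies in $-NT$. In this
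norm, therefore, $D(T)\le1$ and $R(T)\ge s(T)/N=n/N$, which gives
$s(\M^n)=n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABNPR} A. Arman, A. Bondarenko, F. Nazarov, A. Prymak, D. Radchenko,
\emph{Small volume bodies of constant width}, Int. Math. Res. Not. (2025).

\bibitem{BGM} R. Brandenberg, B. Gonz\'alez Merino, \emph{The asymmetry of
complete and constant width bodies in general normed spaces and the Jung
constant}, arXiv:1412.8693.

\bibitem{BGG} R. Brandenberg, B. Gonz\'alez Merino, F. Grundbacher,
\emph{Tight stability estimates near the simplex and applications for the
Banach-Mazur distance and Rogers-Shephard-type inequalities},
arXiv:2607.27041.

\bibitem{BGr} R. Brandenberg, F. Grundbacher, \emph{Tightening inequalities on
volume extremal $k$-ellipsoids using asymmetry measures}, arXiv:2501.00653.

\bibitem{BK1} R. Brandenberg, S. K\"onig, \emph{No dimension-independent
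core-sets for containment under homothetics}, Discrete Comput. Geom.
\textbf{49} (2013).

\bibitem{BK2} R. Brandenberg, S. K\"onig, \emph{Sharpening geometric
inequalities using computable symmetry measures}, Mathematika \textbf{61}
(2015).

\bibitem{FMN} Y. Filmus, S. Moran, E. Nesterova, \emph{Optimal reconstruction
from linear queries}, arXiv:2605.19625.

\bibitem{Gro} H. Groemer, \emph{Stability theorems for convex domains of
constant width}, Canad. Math. Bull. \textbf{31} (1988).

\bibitem{JG1} H. Jin, Q. Guo, \emph{Asymmetry of convex bodies of constant
width}, Discrete Comput. Geom. \textbf{47} (2012).

\bibitem{JG2} H. Jin, Q. Guo, \emph{A note on the extremal bodies of constant
width for the Minkowski measure}, Geom. Dedicata \textbf{164} (2013).

\bibitem{MS} J. P. Moreno, R. Schneider, \emph{Local Lipschitz continuity of
the diametric completion mapping}, Houston J. Math. \textbf{38} (2012).

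\bibitem{MoSt} T. S. Motzkin, E. G. Straus, \emph{Maxima for graphs and a new
proof of a theorem of Tur\'an}, Canad. J. Math. \textbf{17} (1965).

\bibitem{NN} V. Nguyen-Khac, K. Nguyen-Van, \emph{A characterization of
extremal sets in Hilbert spaces}, arXiv:math/0203190.

\bibitem{Sch} R. Schneider, \emph{Stability for some extremal properties of
the simplex}, J. Geom. \textbf{96} (2009).

\bibitem{St} P. Steinhagen, \emph{\"Uber die gr\"o\ss te Kugel in einer
konvexen Punktmenge}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922).

\end{thebibliography}

\end{document}
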